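\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\newcommand{\ale}{\lesssim}
\newcommand{\nale}{\not\lesssim}
\newcommand{\cod}{\preccurlyeq}

\begin{document}

\title{A Baur--Cherlin--Macintyre theorem for strong theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that $\omega$-categorical groups with a strong theory are finite-by-abelian-by-finite, and that $\omega$-categorical rings with a strong theory are finite-by-null-by-finite. This answers questions of Dobrowolski and Wagner. It follows that strongly dependent $\omega$-categorical groups are abelian-by-finite.
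\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivations}
Baur, Cherlin and Macintyre \cite{BCM} proved that a superstable $\omega$-categorical group is abelian-by-finite. Their theorem is the first instance of an expectation which Dobrowolski and Wagner \cite{DW} state as a meta-conjecture:
\[
\text{``$\omega$-categorical''}+\text{``supertame''}\implies\text{``finite-by-abelian-by-finite''}.\tag{$*$}
\]
For rings, ``abelian'' is replaced by ``null''. Extraspecial $p$-groups show that the finite normal subgroup is needed in general.

Evans and Wagner \cite{EW} established $(*)$ for supersimple groups. Kaplan, Levi and Simon \cite{KLS} showed that dp-minimal $\omega$-categorical groups are nilpotent-by-finite. The best results in the literature are those of Dobrowolski and Wagner \cite{DW}, who prove $(*)$ for groups and rings of finite burden, and of Invitti \cite{Inv}, who proves it in finite-dimensional theories.

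Adler's \emph{strong} theories \cite{Adler} form the natural ``super'' class inside NTP$_2$. They include the theories of finite burden, the supersimple theories and the strongly dependent theories. Dobrowolski and Wagner ask whether their results hold for strong groups and for strong rings \cite[Questions 8.1 and 8.2]{DW}. Finite burden bounds the number of terms in an irredundant sum of definable subgroups, and strongness gives no such bound. For instance, an infinite-dimensional vector space over an algebraically closed field is strong and contains arbitrarily long direct sums of definable lines.

Our starting point is the proof by d'Elb\'ee, Davoust and Tindzogho Ntsiri \cite{DDT} that NIP rings of bounded nilexponent are nilpotent. They apply the Baldwin--Saxl condition to annihilators, in the ring and in its definable quotients. Combined with Ramsey's theorem, this forces long products of elements of second order to vanish. We adapt this method to answer both questions.

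\subsection{Results}
The main result is Theorem \ref{thm:bilinear}: a bilinear map definable in a strong $\omega$-categorical structure takes only finitely many values on a product of subgroups of finite index. We deduce $(*)$ for strong rings and Lie rings (Theorem \ref{thm:rings}) and for strong groups (Theorem \ref{thm:groups}). Under NIP the finite kernel disappears (Corollary \ref{cor:nip}).

The method of \cite{DDT} enters twice. In Lemma \ref{lem:absorb}, the chain condition for annihilators in a quotient turns many separate relations into one relation holding on a pair of large subgroups. In Proposition \ref{prop:perfect}, the argument on second order elements is carried out inside a group, and reduces the problem to nilpotent groups.

In place of burden we use an ordinal rank, which measures how much can be encoded in one element of a definable set. That this rank is well defined generalises the argument showing that strong fields are perfect \cite{KP,CKS}. From \cite{DW} we take almost annihilators and the plan of making subgroups comparable in a minimal counterexample. The use of a division ring of endomorphisms in Section \ref{sec:primitive} follows \cite{BCM,EW,DW}.

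\subsection{The case of independent images}
One special case shows how encoding is used. Let $\beta:V\times W\to U$ be a definable bilinear map whose values generate $U$, with $V$ and $W$ infinite. Assume that for every $n$ there are $x_1,\dots,x_n\in V$ such that $(y_1,\dots,y_n)\mapsto\sum_i\beta(x_i,y_i)$ is injective, and assume the same with $V$ and $W$ exchanged. Then two elements of $U$ encode $n$ elements of $V\times W$.

By $\omega$-categoricity, there is $k$ such that every element of $U$ is a sum of $k$ values of $\beta$. Taking $n=2k+1$, an element of $Z=(V\times W)^{2k}$ can therefore encode any other element of $Z$, together with a free choice from an infinite set. Iterating gives an inp-pattern of infinite depth. Most of Section \ref{sec:bilinear} deals with the failure of this independence.

\subsection*{AI Disclosure}
This paper was prepared by an AI system.

\subsection*{Notations and conventions}
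Throughout, $M$ is a countable $\omega$-categorical structure. \emph{Definable} means definable with parameters in $M^{\mathrm{eq}}$, and $\acl$ is computed in $M^{\mathrm{eq}}$. For subgroups $H,K$ of a group, we write $H\ale K$ if $H\cap K$ has finite index in $H$. We write $H\sim K$ if $H\ale K\ale H$, and $H\ll K$ if $H\ale K$ and $K\nale H$. Rings are associative and need not have a unit. We use B.~H.~Neumann's lemma \cite{Neu} freely: a group is not a finite union of subgroups of infinite index.

\section{Strong theories and chain conditions}

\subsection{Strong theories}
An \emph{inp-pattern of infinite depth} consists of formulas $\varphi_i(x,y_i)$ with $x$ a finite tuple, integers $k_i$, and parameters $a_{i,j}$ in some model, for $i,j<\omega$, such that:
\begin{itemize}
\item each row $\{\varphi_i(x,a_{i,j}):j<\omega\}$ is $k_i$-inconsistent;
\item each path $\{\varphi_i(x,a_{i,\eta(i)}):i<\omega\}$, for $\eta\in\omega^\omega$, is consistent.
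\end{itemize}
A theory is \emph{strong} if it has no such pattern. It is NTP$_2$ if it has none in which $\varphi_i$ and $k_i$ are independent of $i$. Both properties pass to $M^{\mathrm{eq}}$. A theory is \emph{strongly dependent} if it is strong and NIP.

The following consequences of the Ryll-Nardzewski theorem are standard.

\begin{fact}\label{fact:RN}
\begin{enumerate}
\item Let $S$ be a sort and $c$ a finite tuple. A subset of $S$ is $c$-definable if and only if it is $\Aut(M/c)$-invariant. The number of such subsets is bounded in terms of $S$ and the sort of $c$, and so is $|S\cap\acl(c)|$.
\item The finite members of a uniformly definable family have bounded size. In particular, this applies to indices of subgroups.
\item Definable groups are locally finite. The subgroup generated by a definable set is definable, and its elements are products of a bounded number of generators and their inverses.
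\end{enumerate}
\end{fact}

By (1), the sets and families that we describe invariantly over finitely many parameters are (uniformly) definable. We use this without comment.

\subsection{Baldwin--Saxl condition}
In an NIP theory, a finite intersection of uniformly definable subgroups equals the intersection of boundedly many of them \cite{BS}. We need the version up to finite index.

\begin{fact}[{\cite[Corollary 2.3 and Theorem 2.4]{CKS}}]\label{fact:BS}
Assume that $M$ is NTP$_2$, and fix a uniformly definable family of normal subgroups of a definable group. There is $m\geq2$ such that for any members $H_1,\dots,H_m$, some $i$ satisfies $\bigcap_{j\neq i}H_j\ale H_i$. Hence any finite intersection of members is commensurable with the intersection of at most $m-1$ of them.
\end{fact}

\subsection{Rank and length}

\begin{definition}
For nonempty definable sets $Z'$ and $Z$, write $Z'\cod Z$ if there is a finite tuple $c$ such that every element of $Z'$ lies in $\acl(c,z)$ for some $z\in Z$. Write $Z'\prec Z$ if $Z'\times S\cod Z$ for some infinite definable set $S$.
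\end{definition}

The relation $\cod$ is transitive and compatible with products. It holds when $Z'$ is a subset or a definable image of $Z$. If $K\ale K'$ are definable subgroups of a definable abelian group $Y$, then $Y/K'\cod Y/K$. If $K$ has finite index in $Y$, then $Y\cod K$.

\begin{lemma}\label{lem:wf}
If $M$ is strong, then $\prec$ is well-founded.
\end{lemma}
\begin{proof}
Suppose that $Z_{j+1}\times S_j\cod Z_j$ over $c_j$ for all $j<\omega$, with $S_j$ infinite. Let row $j$ consist of the formulas ``$s\in\acl(c_0,\dots,c_j,x)$'' for $s\in S_j$, with $x$ in the sort of $Z_0$. By Fact \ref{fact:RN}, this row is $k_j$-inconsistent for some $k_j$.

Given $s_j\in S_j$ for $j\leq n$, take any $z_{n+1}\in Z_{n+1}$. For $j=n,\dots,0$, choose $z_j\in Z_j$ with $(z_{j+1},s_j)\in\acl(c_j,z_j)$. Then $s_j\in\acl(c_0,\dots,c_j,z_0)$ for all $j\leq n$. So all paths are consistent, contradicting strongness.
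\end{proof}

When $M$ is strong we may therefore define ordinals
\[
\rho(Z)=\sup\{\rho(Z')+1:Z'\prec Z\},\qquad \rho^*(Z)=\sup_n\rho(Z^n).
\]
Both are monotone for $\cod$. If $S$ is infinite then $\rho(Z\times S)>\rho(Z)$. In particular, $\rho(Z^n)<\rho^*(Z)$ for all $n$ when $Z$ is infinite.

\begin{lemma}\label{lem:compare}
Assume that $M$ is strong. Let $Z_1,Z_2$ be definable subgroups of a definable abelian group $Z$. If $\rho(Z_1/(Z_1\cap Z_2))\geq\rho(Z)$, then $Z_2\ale Z_1$.
\end{lemma}
\begin{proof}
We have
\[
Z_1/(Z_1\cap Z_2)\times Z_2/(Z_1\cap Z_2)\cong(Z_1+Z_2)/(Z_1\cap Z_2)\cod Z,
\]
so the second factor must be finite.
\end{proof}

Let $c$ be a finite tuple and $Y$ a $c$-definable abelian group. The $c$-definable subgroups of $Y$ form a finite modular lattice. Let $\ell_c(Y)$ be the number of infinite factors in a maximal chain of this lattice. By the Jordan--H\"older theorem it is well defined, and for a $c$-definable homomorphism $f$ we have
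\[
\ell_c(f(Y))=\ell_c(Y)-\ell_c(Y\cap\ker f).
\]
For $c$-definable subgroups, $Y\ale Y'$ implies $\ell_c(Y)\leq\ell_c(Y')$, and $Y\ll Y'$ implies $\ell_c(Y)<\ell_c(Y')$.

\section{Bilinear maps}\label{sec:bilinear}

In this section $M$ is strong, and all groups, subgroups and maps are definable. Let $\beta:V\times W\to U$ be a bilinear map of abelian groups.

\subsection{Almost annihilators}
For subgroups $X\leq V$ and $Y\leq W$, put
\[
Y^\perp=\{x\in V:\beta(x,Y)\text{ is finite}\},\qquad X^\perp=\{y\in W:\beta(X,y)\text{ is finite}\}.
\]
These are subgroups. If $Y\ale Y'$ then $Y'^\perp\leq Y^\perp$, and similarly in $V$.

\begin{fact}[{\cite[Section 5]{DW}}, after \cite{Hem}]\label{fact:sym}
We have $X\ale Y^\perp$ if and only if $Y\ale X^\perp$. In that case $\beta$ takes finitely many values on $(X\cap Y^\perp)\times(Y\cap X^\perp)$.
\end{fact}

We call $(X,Y)$ \emph{null} if these conditions hold, and \emph{active} otherwise. A subgroup $G\leq U$ \emph{absorbs} $(X,Y)$ if this pair is null for the induced map $V\times W\to U/G$. This means that $\beta(x,Y)\ale G$ for all $x$ in a finite index subgroup of $X$. Equivalently, $\beta(X,y)\ale G$ for all $y$ in a finite index subgroup of $Y$.

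Say that $\beta$ is \emph{reduced} if $V$ and $W$ are infinite and $V^\perp=0$, $W^\perp=0$. Any active pair $(X,Y)$ gives a reduced map, as follows. Put
\[
X_0=X\cap Y^\perp,\quad Y_0=Y\cap X^\perp,\quad X_1=X\cap Y_0^\perp,\quad Y_1=Y\cap X_0^\perp.
\]
By Fact \ref{fact:sym}, $X_1$ and $Y_1$ have finite index in $X$ and $Y$, and the values of $\beta$ on $X_0\times Y_1$ and $X_1\times Y_0$ generate a finite group $F$. The induced map
\[
X_1/(X_1\cap X_0)\times Y_1/(Y_1\cap Y_0)\longrightarrow U/F
\]
is reduced. We call it the \emph{reduction} of $\beta$ at $(X,Y)$.

\begin{definition}
A reduced map $\beta$ is \emph{minimal} if every reduced map $V'\times W'\to U'$ with $V'\cod V$ and $W'\cod W$ satisfies
\[
\rho(V')=\rho(V),\qquad\rho(W')=\rho(W),\qquad\rho^*(V'\times W')=\rho^*(V\times W).
\]
\end{definition}

If a reduced map exists then so does a minimal one: minimise the three ordinals lexicographically. Minimality is symmetric in $V$ and $W$, and is inherited by all the maps $V'\times W'\to U'$ of the definition. Our goal is to show that there is no minimal map.

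Let $\beta$ be minimal. Considering the reduction at an active pair $(X,Y)$, we get
\begin{equation}\label{eq:big}
\rho(Y/(Y\cap X^\perp))=\rho(W),
\end{equation}
and similarly in $V$.

A \emph{cut} is a pair $(A,B)$ with $A=B^\perp$ and $B=A^\perp$. Both $(0,W)$ and $(V,0)$ are cuts. If $X=Y^\perp$, then Fact \ref{fact:sym} gives $Y\ale X^\perp$ and $X\ale X^{\perp\perp}\leq X$. So $(X^{\perp\perp},X^\perp)$ is a cut whose first component is commensurable with $Y^\perp$.

\begin{lemma}\label{lem:waist}
Let $\beta$ be minimal, $(A,B)$ a cut, and $Y,Y_1,Y_2\leq W$.
\begin{enumerate}
\item Either $Y\ale B$ or $B\ll Y$.
\item If $B\ll Y_1$ and $B\ll Y_2$, then $B\ll Y_1\cap Y_2$.
\end{enumerate}
The same statements hold for $A$ and subgroups of $V$.
\end{lemma}
\begin{proof}
If $Y\nale B$, then $(A,Y)$ is active, so $\rho(Y/(Y\cap B))=\rho(W)$ by \eqref{eq:big}. Lemma \ref{lem:compare} gives $B\ale Y$, which proves (1).

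For (2), suppose that $Y_1\cap Y_2\ale B$. Then $Y_1/(Y_1\cap B)\cod Y_1/(Y_1\cap Y_2)$, so the latter has rank $\rho(W)$. By Lemma \ref{lem:compare}, $Y_2\ale Y_1$, and hence $Y_2\ale B$, a contradiction.
\end{proof}

The cuts of a minimal map thus form a chain $(V_a,W_a)_{a\in\Gamma}$, where $\Gamma$ is a linear order with endpoints. For $a<b$, the inclusions $V_a\leq V_b$ and $W_b\leq W_a$ have infinite index. The pair $(V_b,W_a)$ is then active, and $\rho(W_a/W_b)=\rho(W)$.

Suppose that $Y\nale W_b$. Then $V_b\nale Y^\perp$, so $Y^\perp\sim V_c$ for some $c<b$. This has two consequences.
\begin{itemize}
\item If $X\nale V_b$ and $Y\nale W_b$, then $(X,Y)$ is active.
\item If $a<b$ are consecutive, $X\nale V_a$ and $Y\nale W_b$, then $(X,Y)$ is active.
\end{itemize}
Call $\beta$ \emph{dense} if $\Gamma$ is dense, and \emph{primitive} if every pair of infinite subgroups is active. By the second consequence, a minimal map which is not dense has a primitive reduction.

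\subsection{Absorption}
Let $\beta$ be minimal, and either primitive or dense. A \emph{threshold} is the pair $(0,0)$ in the primitive case, and any cut $(V_a,W_a)$ with $a$ not an endpoint in the dense case. A threshold $(A,B)$ has three properties:
\begin{itemize}
\item $A$ and $B$ have infinite index;
\item Lemma \ref{lem:waist} applies to $A$ and to $B$;
\item $(X,Y)$ is active whenever $X\nale A$ and $Y\nale B$.
\end{itemize}

For $G\leq U$ and $x\in V$, let
\[
D_G(x)=\{y\in W:\beta(x,y)\in G\}
\]
be the annihilator of $x$ modulo $G$, and write $K(x)=D_0(x)$. The annihilator $K(y)\leq V$ of $y\in W$ is defined symmetrically.

\begin{lemma}\label{lem:absorb}
Let $(A,B)$ be a threshold and $G\leq U$. Then $E_G=\{x\in V:D_G(x)\nale B\}$ is a subgroup of $V$. If $G$ absorbs no active pair, then $E_G\ale A$. In particular $E_0\ale A$.
\end{lemma}
\begin{proof}
We have $0\in E_G$ and $D_G(x-x')\geq D_G(x)\cap D_G(x')$, so $E_G$ is a subgroup by Lemma \ref{lem:waist}.

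Let $m$ be given by Fact \ref{fact:BS} for the family $(D_G(x))_{x\in V}$. For $\bar v\in V^{m-1}$ put
\[
Y(\bar v)=\bigcap_iD_G(v_i),\qquad X(\bar v)=\{x\in V:Y(\bar v)\ale D_G(x)\}.
\]
Then $G$ absorbs $(X(\bar v),Y(\bar v))$. Choose $N$ larger than all the finite indices of the form $[X(\bar v):X(\bar v)\cap A]$.

Suppose that $E_G\nale A$, and take $x_1,\dots,x_N\in E_G$ in distinct cosets of $A$. By Lemma \ref{lem:waist}, $\bigcap_iD_G(x_i)\nale B$. By Fact \ref{fact:BS}, this intersection is commensurable with some $Y(\bar v)$. Then $X(\bar v)$ contains every $x_i$, so $X(\bar v)\nale A$ by the choice of $N$. Thus $G$ absorbs an active pair.
\end{proof}

\begin{proposition}\label{prop:target}
If there is a minimal map, then there is one which is primitive or dense and satisfies $\rho(U)\leq\rho(W)$.
\end{proposition}
\begin{proof}
Let $\beta$ be minimal and either primitive or dense. We may assume that its values generate $U$, so that $U\cod(V\times W)^k$ for some $k$ by Fact \ref{fact:RN}.

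We claim that some active pair is absorbed by a subgroup of one of the forms
\[
\beta(x_1,W)+\dots+\beta(x_n,W),\qquad\beta(V,y_1)+\dots+\beta(V,y_n).
\]
Suppose not, and fix a threshold $(A,B)$ and $n\geq2$. By Lemma \ref{lem:absorb} and Fact \ref{fact:RN}, there is $e$ such that $E_G$ meets at most $e$ cosets of $A$ whenever $G$ is a sum of $n-1$ subgroups $\beta(x,W)$.

Take more than $ne$ elements of $V$ in distinct cosets of $A$, and choose $x_1,\dots,x_n$ among them independently and uniformly at random. Put $G_i=\sum_{j\neq i}\beta(x_j,W)$. The event $x_i\in E_{G_i}$ has probability less than $1/n$. So for some choice we have $D_{G_i}(x_i)\ale B$ for all $i$.

For that choice, the element $u=\sum_i\beta(x_i,y_i)$ determines each $y_i$ modulo $D_{G_i}(x_i)$. It therefore determines $y_i+B$ up to finitely many possibilities. Hence $(W/B)^n\cod U$, and symmetrically $(V/A)^n\cod U$. This holds for all $n$ and all thresholds.

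In the primitive case put $V'=V$ and $W'=W$. In the dense case choose non-endpoints $a<b$, and let $V'\times W'\to U'$ be the reduction at $(V_b,W_a)$, so that $V'\cod V/V_a$ and $W'\cod W/W_b$. In both cases $(V'\times W')^n\cod U^2$ for all $n$. Therefore
\[
\rho^*(V'\times W')\leq\rho((V\times W)^{2k})<\rho^*(V\times W),
\]
contradicting minimality. This proves the claim.

Exchanging $V$ and $W$ if necessary, we obtain $x_1,x_2,\dots$ and an active pair $(X,Y)$ absorbed by some $H_n=\sum_{i\leq n}\beta(x_i,W)$. Take $n$ least, so that $n\geq1$. After replacing $X$ and $Y$ by subgroups of finite index, their products lie in a group $H$ containing $H_n$ with finite index.

The pair $(X,Y)$ is active for the induced map $X\times Y\to H/H_{n-1}$, and $H/H_{n-1}\cod W$. Take the reduction of this map and, if it is not dense, a further primitive reduction. The resulting map $V''\times W''\to U''$ is minimal, and $\rho(U'')\leq\rho(W)=\rho(W'')$.
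\end{proof}

\subsection{The primitive case}\label{sec:primitive}

\begin{proposition}\label{prop:primitive}
No primitive minimal map satisfies $\rho(U)\leq\rho(W)$.
\end{proposition}
\begin{proof}
Let $\beta$ be such a map. By Lemma \ref{lem:absorb}, the elements $x$ with $K(x)$ infinite form a finite subgroup $E_0$. By Lemma \ref{lem:waist}, any two infinite subgroups of $W$ have infinite intersection.

If $Y\leq W$ is infinite, then $\rho(Y)=\rho(W)$ by \eqref{eq:big}. So $\rho(\beta(x,Y))\geq\rho(U)$ for $x\notin E_0$. By Lemma \ref{lem:compare}, any two such subgroups $\beta(x,Y)$ have infinite intersection.

Let $L\leq V$ be a finite subgroup properly containing $E_0$. Let $c$ consist of $L$ and the parameters of $\beta$, and let $Y$ be minimal among the infinite $c$-definable subgroups of $W$. For $x\in E_0$, the group $K(x)\cap Y$ is infinite, so $\beta(x,Y)=0$. For $x\in L\setminus E_0$, the group $\beta(x,Y)$ is minimal among the infinite $c$-definable subgroups of $U$. These groups have pairwise infinite intersections, so they all equal one group $Z$.

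Let $Y_0$ and $Z_0$ be the largest finite $c$-definable subgroups of $Y$ and $Z$. Each $x\in L$ induces a homomorphism $\bar x:Y/Y_0\to Z/Z_0$, which is an isomorphism if $x\notin E_0$. Fix $x_0\in L\setminus E_0$ and put $\theta(x)=\bar x_0^{-1}\bar x$. Then $\theta$ is an additive map with kernel $E_0$, from $L$ to the finite ring $\Delta$ of $c$-definable endomorphisms of $Y/Y_0$. The group $Y/Y_0$ has no proper nonzero $c$-definable subgroup. So $\Delta$ is a division ring, and hence a field by Wedderburn's theorem.

For $x\in L\setminus E_0$, consider the relation
\[
R=\{(y,y')\in W^2:\beta(x,y)=\beta(x_0,y')\}.
\]
Its compositional powers are definable over $x$, $x_0$ and the parameters of $\beta$. So $R^i=R^j$ for some $1\leq i<j\leq s$, where $s$ does not depend on $L$.

Given $y_0\in Y$, choose $y_1,\dots,y_j\in Y$ with consecutive terms related by $R$. Both $(y_0,y_i)$ and $(y_0,y_j)$ belong to $R^j$, so $(0,y_j-y_i)\in R^j$. The subgroup $\{y:(0,y)\in R^j\}$ is $c$-definable, and it is finite because $K(x_0)$ is. Hence $y_j-y_i\in Y_0$, and so $\theta(x)^i=\theta(x)^j$.

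Thus every element of $\theta(L)$ is a root of $\prod_{1\leq i<j\leq s}(t^j-t^i)$ in the field $\Delta$. This bounds $|L/E_0|$ independently of $L$, which is impossible since $V$ is infinite and locally finite.
\end{proof}

\subsection{The dense case}
The first lemma refines the iteration used in \cite[Section 4]{DW}. It holds for any $\beta$, and also with $V$ and $W$ exchanged.

\begin{lemma}\label{lem:ladder}
There is $n$ for which no $x,x'\in V$ and $Y_0,\dots,Y_n\leq W$ satisfy both
\[
K(x)\ll K(x')\ale Y_i\quad(i\leq n),\qquad\beta(x,Y_i)\ale\beta(x',Y_{i+1})\quad(i<n).
\]
\end{lemma}
\begin{proof}
Given such data, put $Z_0=K(x')$ and $Z_{i+1}=\{y:\beta(x',y)\in\beta(x,Z_i)\}$. Each $Z_i$ contains $K(x')$. By induction we have $Z_i\ale Y_i$ and $\beta(x',Z_{i+1})\sim\beta(x,Z_i)$.

Let $c$ consist of $x$, $x'$ and the parameters of $\beta$. The $Z_i$ are $c$-definable, and
\[
\ell_c(Z_{i+1})-\ell_c(K(x'))=\ell_c(Z_i)-\ell_c(K(x)).
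\]
So $\ell_c(Z_{i+1})>\ell_c(Z_i)$, and $n\leq\ell_c(W)$. The latter is bounded independently of $x$ and $x'$ by Fact \ref{fact:RN}.
\end{proof}

\begin{lemma}\label{lem:images}
Let $\beta$ be minimal with $\rho(U)\leq\rho(W)$. Let $a<b$ in $\Gamma$, $x\in V$ and $G\leq U$. Then $\beta(x,W_b)\ale G$ or $G\ale\beta(x,W_a)$.
\end{lemma}
\begin{proof}
If $\beta(x,W_b)\nale G$, then $W_b\nale D_G(x)$, so $D_G(x)\ale W_b$ by Lemma \ref{lem:waist}. Hence
\[
W_a/W_b\cod W_a/(W_a\cap D_G(x))\cong\beta(x,W_a)/(\beta(x,W_a)\cap G).
\]
The left side has rank $\rho(W)\geq\rho(U)$, so Lemma \ref{lem:compare} applies in $U$.
\end{proof}

\begin{proposition}\label{prop:dense}
No dense minimal map satisfies $\rho(U)\leq\rho(W)$.
\end{proposition}
\begin{proof}
Let $\beta$ be such a map. Choose $n$ as in Lemma \ref{lem:ladder} for both sides, and put $N=4n+10$. For non-endpoints $a<b$, Lemma \ref{lem:absorb} and its symmetric version show:
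\begin{equation}\label{eq:generic}
\begin{aligned}
&K(x)\ale W_a\text{ for all $x\in V_b$ outside a subgroup of infinite index in $V_b$},\\
&K(y)\ale V_b\text{ for all $y\in W_a$ outside a subgroup of infinite index in $W_a$}.
\end{aligned}
\end{equation}
Moreover, $W_b\ale K(x)$ for all $x\in V_b$, and $V_a\ale K(y)$ for all $y\in W_a$.

Take a long increasing sequence of non-endpoints, which we name $0,1,2,\dots$. Choose $x_k\in V_k$ with $K(x_k)\ale W_{k-1}$. Colour each quadruple $1\leq i<j<k<l$ according to whether
\begin{equation}\label{eq:colour}
\beta(x_l,W_j)\ale\beta(x_k,W_i).
\end{equation}
By Ramsey's theorem, after passing to a subsequence and renaming, the colouring is constant on $\{1,\dots,N\}$. We still have $W_k\ale K(x_k)\ale W_{k-1}$.

Suppose first that \eqref{eq:colour} always holds. We have $K(x_N)\ll K(x_{N-2})\ale W_{N-3}$. So $x=x_N$, $x'=x_{N-2}$ and $Y_i=W_{N-3-i}$ contradict Lemma \ref{lem:ladder}.

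Suppose now that \eqref{eq:colour} always fails. We construct the forbidden configuration on the other side. Lemma \ref{lem:images}, applied to the cuts $6<7$, gives
\begin{equation}\label{eq:middle}
\beta(x_k,W_1)\ale\beta(x_{k+1},W_6)\qquad(8\leq k<N).
\end{equation}
Below, $\ell$ denotes length over a tuple defining all the objects in the computation.

\smallskip
\emph{Step 1. There is $y\in W_2$ with $K(y)\ale V_3$ and $\beta(V_k,y)\ale\beta(x_{k+2},W_1)$ for $3\leq k\leq N-2$.}

Fix $k$ and put $G=\beta(x_{k+2},W_1)$. For $x\in V_k$ we have
\[
\ell(\beta(x,W_1))\leq\ell(W_1)-\ell(W_k)<\ell(W_1)-\ell(W_{k+1})\leq\ell(G).
\]
So $G\nale\beta(x,W_1)$, and Lemma \ref{lem:images} gives $\beta(x,W_2)\ale G$. Thus $G$ absorbs $(V_k,W_2)$, so $\beta(V_k,y)\ale G$ for all $y$ in a finite index subgroup of $W_2$. Intersect these subgroups over all $k$, and choose $y$ in the intersection using \eqref{eq:generic}.

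\smallskip
\emph{Step 2. There is $y'\in W_4$ with $K(y')\ale V_5$ and $\beta(x_l,W_6)\ale\beta(V_{l+1},y')$ for $7\leq l<N$.}

Fix $l$ and put $G=\beta(x_l,W_5)$. For $x\in V_{l+1}$ with $K(x)\ale W_l$ we have
\[
\ell(\beta(x,W_4))\geq\ell(W_4)-\ell(W_l)>\ell(W_5)-\ell(W_l)\geq\ell(G).
\]
So $\beta(x,W_4)\nale G$. By \eqref{eq:generic}, every finite index subgroup of $V_{l+1}$ contains such an $x$. Hence $G$ does not absorb $(V_{l+1},W_4)$, and the subgroup
\[
\{y'\in W_4:\beta(V_{l+1},y')\ale\beta(x_l,W_5)\}
\]
has infinite index in $W_4$. By Neumann's lemma and \eqref{eq:generic}, we can choose $y'\in W_4$ outside all these subgroups, with $K(y')\ale V_5$. Lemma \ref{lem:images}, applied to the cuts $5<6$ and the group $\beta(V_{l+1},y')$, completes Step 2.

\smallskip
We now have $K(y)\ale V_3\ll V_4\ale K(y')\ale V_5$. For $6\leq k\leq N-4$, the two steps and \eqref{eq:middle} give
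\[
\beta(V_k,y)\ale\beta(x_{k+2},W_1)\ale\beta(x_{k+3},W_6)\ale\beta(V_{k+4},y').
\]
So $y$, $y'$ and the subgroups $V_{6+4i}$, for $i\leq n$, contradict the symmetric version of Lemma \ref{lem:ladder}.
\end{proof}

\begin{theorem}\label{thm:bilinear}
Let $\beta:V\times W\to U$ be a bilinear map definable in a strong $\omega$-categorical structure. Then $W^\perp$ has finite index in $V$, $V^\perp$ has finite index in $W$, and $\beta$ takes finitely many values on $W^\perp\times V^\perp$.
\end{theorem}
\begin{proof}
By Fact \ref{fact:sym}, it suffices to show that $(V,W)$ is null. Otherwise a reduced map exists, and hence a minimal one. This contradicts Propositions \ref{prop:target}, \ref{prop:primitive} and \ref{prop:dense}.
\end{proof}

\section{Rings and groups}

\subsection{Strong rings}

\begin{theorem}\label{thm:rings}
Let $R$ be a ring or a Lie ring definable in a strong $\omega$-categorical structure. Then $R$ has a definable ideal $I$ of finite index such that the products of two elements of $I$ generate a finite ideal of $R$.
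\end{theorem}
\begin{proof}
Let $I$ be the set of $x\in R$ such that $xR$ and $Rx$ are finite. Apply Theorem \ref{thm:bilinear} to the multiplication. It shows that $I$ has finite index and that the products of two elements of $I$ generate a finite additive group. Both this group and $I$ are ideals, by associativity or by the Jacobi identity.
\end{proof}

\subsection{Second-order elements}
To apply Theorem \ref{thm:bilinear} to groups, we first reduce to the nilpotent case. This auxiliary step uses only NTP$_2$. It starts from two classical results.

\begin{fact}[Wilson \cite{Wil}, Apps \cite{Apps}]\label{fact:wilson}
A countably infinite, characteristically simple, $\omega$-categorical group is one of the following:
\begin{enumerate}
\item an elementary abelian $p$-group;
\item the group of continuous functions from the Cantor space to a nonabelian finite simple group, or its subgroup of functions that are trivial at a given point;
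\item a perfect $p$-group.
\end{enumerate}
\end{fact}

\begin{fact}[Archer--Macpherson \cite{AM}]\label{fact:AM}
A countable soluble $\omega$-categorical group is nilpotent-by-finite or interprets the countable atomless Boolean algebra.
\end{fact}

Borrowing the term used for Lie algebras in \cite{DDT}, call an element $t$ of a group $G$ a \emph{toastie} if its normal closure $\langle t^G\rangle$ is abelian. Toasties give rise to operators of second order. Step 3 below is the Ramsey argument of \cite[Section 3.3]{DDT}, applied to these operators.

\begin{proposition}\label{prop:perfect}
No infinite, characteristically simple, perfect $p$-group is $\omega$-categorical and NTP$_2$.
\end{proposition}
\begin{proof}
Let $G$ be such a group, which we may take to be countable. It is locally finite and has trivial centre. Being a perfect $p$-group, it has no nontrivial finite quotient. So it acts trivially on its finite normal sections, and has no nontrivial finite normal subgroup.

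Let $N$ be a nontrivial normal subgroup. We make two observations.
\begin{itemize}
\item[(a)] Every finite subgroup $H$ centralises a nontrivial element of $N$. Indeed, for $1\neq a\in N$, the group $N$ meets the centre of the finite $p$-group $\langle H,a\rangle$ nontrivially.
\item[(b)] $N$ contains a nontrivial normal subgroup of $G$ which avoids any given finite set of nontrivial elements. Indeed, for $1\neq a\in N$, the group $[\langle a^G\rangle,G]\leq N$ is nontrivial, and it does not contain $a$ by local nilpotency (compare \cite{Mac}). Now iterate.
\end{itemize}

\smallskip
\emph{Step 1. $G$ has a nontrivial abelian normal subgroup.}

Suppose not. If $N$ is normal and $1\neq x\in N$, then $x^N$ is infinite. Otherwise all conjugacy classes of the group $\langle x^G\rangle$ are finite, and of bounded size by Fact \ref{fact:RN}. Its derived subgroup is then finite by Neumann's theorem \cite{Neu}, hence trivial.

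Fix $n$ and put $N_0=G$. For $j=1,\dots,n$, make the following choices.
\begin{itemize}
\item By (a), take $1\neq x_j\in N_{j-1}$ commuting with all the $a_{i,l}$ for $i<j$.
\item Take $a_{j,1},\dots,a_{j,n}\in N_{j-1}$ such that the conjugates $x_j^{a_{j,l}}$ are distinct.
\item By (b), take $1\neq b_j\in N_{j-1}$ such that these conjugates remain distinct modulo $N_j=\langle b_j^G\rangle$.
\end{itemize}
The conditions $x_j^z\in x_j^{a_{j,l}}N_j$ on $z$ are instances of a single formula, independent of $n$. For fixed $j$ they are pairwise inconsistent. The path $\eta$ is realised by $z=a_{1,\eta(1)}\cdots a_{n,\eta(n)}$, because the factors before the $j$th commute with $x_j$ and those after it lie in $N_j$. By compactness, this contradicts NTP$_2$.

\smallskip
\emph{Step 2. An identity for toasties.}

By Step 1 and characteristic simplicity, the toasties generate $G$. By Fact \ref{fact:RN}, there is $q\geq2$ such that every element of $G$ is a product of $q-1$ toasties.

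Fix a nontrivial abelian normal subgroup $A$. Let $R$ be the unital subring of $\End(A)$ generated by $G$, acting on the right. For a toastie $t$, put $B_t=\langle t^G\rangle$ and $\bar t=t-1\in R$. The group $A\cap B_t$ is $R$-invariant, contains $A\bar t$, and is killed by $\bar t$. Hence $\bar tR\bar t=0$.

If $g=t_1\cdots t_k$ is a product of toasties, then $g-1$ is the sum of all nonempty ordered subproducts of $\bar t_1\cdots\bar t_k$. Take $k=q-1$. For all $g\in G$ and $r_i\in R$ we obtain
\[
(g-1)r_1(g-1)\cdots r_{q-1}(g-1)=0,
\]
since each term of the expansion repeats some $\bar t_i$.

Now apply this to $g=s_1\cdots s_q$, where the $s_i$ are arbitrary toasties, and expand in the $\bar s_i$. Terms with a repeated letter vanish, which leaves
\begin{equation}\label{eq:PI}
\sum_{\sigma\in\mathfrak S_q}\bar s_{\sigma(1)}r_1\bar s_{\sigma(2)}\cdots r_{q-1}\bar s_{\sigma(q)}=0.
\end{equation}

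\smallskip
\emph{Step 3. There is $n$ such that $\bar t_1\cdots\bar t_n=0$ for all toasties $t_1,\dots,t_n$.}

Let $m$ be given by Fact \ref{fact:BS} for the groups $B_t$. Colour each increasing $m$-tuple of indices by a position whose group almost contains the intersection of the other groups. For $n$ large enough, Ramsey's theorem gives a homogeneous set $H\subseteq\{1,\dots,n\}$ of size $q(m+1)$. Let $c$ be its colour.

Let $h_i$ be the $i(m+1)$th element of $H$, put $s_i=t_{h_i}$, and write
\[
\bar t_1\cdots\bar t_n=r_0\bar s_1r_1\cdots\bar s_qr_q.
\]
Each of the words $r_0,\dots,r_{q-1}$ has $m$ letters indexed in $H$. By \eqref{eq:PI}, it suffices to show that $r_0\bar s_{\sigma(1)}r_1\cdots\bar s_{\sigma(q)}=0$ for every $\sigma\neq\mathrm{id}$.

Choose $j$ with $i=\sigma(j)<j$. In this word, $\bar s_i$ occurs after both $r_0$ and $r_i$. Let $J$ consist of the first $c-1$ indices from $H$ in $r_0$ and the first $m-c$ indices from $H$ in $r_i$. Then $h_i$ has position $c$ in $J\cup\{h_i\}$, so
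\[
X=\bigcap_{l\in J}B_{t_l}\ale B_{s_i}.
\]
As $G$ acts trivially on the finite normal section $X/(X\cap B_{s_i})$, we get $[X,G]\leq B_{s_i}$.

Apply the word to an element of $A$, one letter at a time. Once the letters indexed by $J$ have been applied, the result lies in $X$. At least one more letter of $r_i$ follows, and it sends the result into $B_{s_i}$. The result stays there until $\bar s_i$ kills it. This proves Step 3.

\smallskip
Finally, take a nontrivial element $a\bar t_1\cdots\bar t_l$ of $A$ with $l\geq0$ maximal. It commutes with every toastie, so it is central in $G$. This is a contradiction.
\end{proof}

\begin{corollary}\label{cor:nilpotent}
A group $G$ definable in an NTP$_2$ $\omega$-categorical structure has a definable nilpotent subgroup of finite index.
\end{corollary}
\begin{proof}
The group $G$ has finitely many characteristic subgroups, and they are definable. The factors of a maximal chain of them are characteristically simple. Proposition \ref{prop:perfect} excludes case (3) of Fact \ref{fact:wilson}.

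In case (2), choose arbitrarily many disjoint nonempty clopen sets $C_i$, avoiding the distinguished point if there is one. Let $f_i$ be a nontrivial constant on $C_i$ and trivial elsewhere. The centraliser of the conjugacy class of $f_i$ consists of the functions that are trivial on $C_i$. These uniformly definable normal subgroups violate Fact \ref{fact:BS}.

So every factor is finite or abelian. The intersection of the centralisers of the finite factors is then a definable soluble subgroup of finite index. It cannot interpret the atomless Boolean algebra, since annihilators of disjoint nonzero elements of that Boolean ring violate Fact \ref{fact:BS}. By Fact \ref{fact:AM}, $G$ is nilpotent-by-finite. Its Fitting subgroup is therefore nilpotent and of finite index, and it is definable because it is characteristic.
\end{proof}

\subsection{Countably categorical strong groups}
The passage from nilpotent groups to bilinear maps is known (see \cite{DW} and \cite[Section 2]{MT}). We include the short argument.

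\begin{theorem}\label{thm:groups}
A group definable in a strong $\omega$-categorical structure has a definable normal subgroup of finite index whose derived subgroup is finite.
\end{theorem}
\begin{proof}
Normality can be arranged at the end by taking the normal core. By Corollary \ref{cor:nilpotent}, we may assume that the group $G$ is nilpotent. We argue by induction on its class, the abelian case being trivial.

Let $Z=Z(G)$. By induction there is a definable subgroup $H\geq Z$ of finite index with $H'Z/Z$ finite. Replacing $H$ by the centraliser in $H$ of this finite group, we may assume that $[H',H]\leq Z$. Then $H$ has class at most $3$, so it satisfies
\[
[x,y,z]\,[y,z,x]\,[z,x,y]=1.
\]
Fix $x,y\in H$. As $z$ varies, $[y,z]$ and $[z,x]$ lie in finitely many cosets of $Z$. Hence $[x,y,z]$ takes finitely many values.

Now $H'$ is generated modulo $H'\cap Z$ by finitely many commutators, and $u\mapsto[u,z]$ is a homomorphism from $H'$ to $Z$. So $\gamma_3(H)$ is finitely generated, and therefore finite.

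The commutator induces a definable bilinear map $H/H'\times H/H'\to H'/\gamma_3(H)$. By Theorem \ref{thm:bilinear}, it takes finitely many values on $X\times X$ for some definable subgroup $X$ of finite index. The preimage of $X$ in $H$ has finite derived subgroup.
\end{proof}

\begin{corollary}\label{cor:nip}
Groups and Lie rings definable in a strongly dependent $\omega$-categorical structure are abelian-by-finite, and rings definable in such a structure are null-by-finite.
\end{corollary}
\begin{proof}
Let $H$ be the subgroup given by Theorem \ref{thm:groups}. Each centraliser $C_H(h)$ has index at most $|H'|$. By the Baldwin--Saxl condition, finite intersections of these centralisers have bounded index. So $Z(H)$ has finite index.

For the ideal $I$ of Theorem \ref{thm:rings}, the same argument applies to annihilators. It shows that the ideal $\{x\in I:xI=0\}$ has finite index.
\end{proof}

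\begin{remark}
Strongness is used beyond NTP$_2$ only in Lemma \ref{lem:wf}. Our proof of Theorem \ref{thm:bilinear} needs that lemma, so it does not cover arbitrary NTP$_2$ or stable theories. It uses no bound on burden, and it does not decide whether a strong $\omega$-categorical theory can have infinite burden.
\end{remark}

\end{document}
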